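# Spreading properties for prey–predator systems and food chains with nonlocal diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a prey and its predator invade an empty environment when both disperse through convolution kernels. Such systems have neither a comparison principle nor a smoothing effect. We obtain the exact spreading sets of the two species in every dimension, with no condition on the size of the dispersal rates, or on the symmetry or the tails of the kernels. For kernels with comparable fat tails we compute the exact acceleration rates, for food chains of any length. In that case each predator is strictly slower than its prey, and also strictly slower than it would be if the prey were present everywhere. The proofs rest on a version of the persistence lemma of Ducrot and Jin that requires no spatial regularity of the solution.

**Key words.** Spreading sets; Prey–predator systems; Food chains; Nonlocal diffusion; Acceleration; Uniform persistence.

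**Mathematics Subject Classification.** 35B40; 45K05; 92D25.

## 1. Introduction and main results

This article deals with the large time behaviour of the system

$$\partial_t u_i=\mathcal D_iu_i+u_if_i(u),\qquad t\ge0,\ x\in\mathbb R^N,\ 1\le i\le n,\tag{1.1}$$

where $u=(u_1,\dots,u_n)$ and

$$\mathcal D_iw(x)=\int_{\mathbb R^N}J_i(y)\,[w(x-y)-w(x)]\,dy .$$

The initial data are compactly supported. The system describes the joint invasion of $n$ species, driven by two mechanisms:

1) individuals of species $i$ jump at rate $d_i=\int J_i$, with displacement law $J_i/d_i$;

2) species $1$ can grow by itself, while species $i\ge2$ feeds on species $i-1$ and starves without it.

The case $n=2$ is the prey–predator system.

For $n=2$ and Laplace diffusion, the invasion was described by Ducrot, Giletti and Matano [6]. The prey spreads at its own KPP speed. The predator spreads at the minimum of that speed and of the speed it would have in a habitat filled with prey. Behind the predator front, both densities stay away from zero. The proof combines uniform persistence theory [13] with parabolic compactness.

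For a single equation with nonlocal diffusion, thin-tailed kernels give a finite speed [19], while fat-tailed kernels give acceleration [1, 11]. Acceleration is also known for cooperative systems [20]. These results use the comparison principle.

The nonlocal analogue of [6] meets two obstacles at once. System (1.1) is not monotone, and the translates of a solution are not known to be relatively compact in any strong topology. Ducrot, Guo, Lin and Pan [7] treated a predator entering an established prey population. Choi, Giletti and Guo [3] studied shifting habitats, and obtained a complete picture only for local diffusion. Zhao, Yuan, Ma and Zhao [21] treated the joint invasion, recovering compactness from large dispersal rates. Ducrot and Jin [9] solved the problem on a lattice, where compactness is automatic. More recent contributions include a Hamilton–Jacobi approach to shifting habitats [17], and Harnack-type inequalities and travelling waves for non-cooperative systems [2]. To our knowledge, the joint invasion in continuous space with arbitrary dispersal rates has remained open, as has the rate of a predator that follows an accelerating prey. We settle both questions.

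Our starting point is the persistence lemma of Ducrot and Jin [8], proved there for a scalar equation. It follows a solution along a path. If the solution became very small on that path, a limit of its translates would contradict the instability of the zero state. That lemma does not use the tail of the kernel, and its authors suggested that it could serve for accelerating fronts. It does require uniform continuity of the solution, which they obtained from the comparison principle.

We remove this requirement. The argument only has to identify limits in which one species disappears, and a nonnegative sequence that tends weakly to zero tends to zero strongly in $L^1_{\rm loc}$. That convergence is enough to restart the growth of the missing species. The other species are controlled by linear inequalities for entropy densities, and such inequalities survive weak limits.

Several further ingredients have known origins. The principle that a rare predator leaves the prey near its carrying capacity appears in [6, 9, 15]. The entropy is that of Volterra and Goh [12], which was applied to entire solutions in [5]. Its correction by cross terms is the usual device of hypocoercivity [18]. The form of our supersolutions is inspired by [1, 16].

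We now give the assumptions.

**Assumption 1.1 (Kernels).** Each $J_i$ is nonnegative, integrable, and bounded below by a positive constant near the origin.

Let $\mathbb F_k=(0,\infty)^k\times\{0\}^{n-k}$ be the set of states in which exactly the first $k$ species are present.

**Definition 1.2.** A point $E\in\mathbb F_k$ is *entropy stable* if two conditions hold. First, there are $p_1,\dots,p_k>0$ such that

$$\Sigma(u):=-\sum_{i\le k}p_i(u_i-E_i)f_i(u)\ge0\quad\text{on }\mathbb F_k .$$

Second, for each compact subset of $\mathbb F_k$ there are a quadratic form $Q$ on $\mathbb R^k$ and a constant $C$ such that, on this subset,

$$|u-E|^2+\sum_{i\le k}\partial_iQ(u-E)\,u_if_i(u)\le C\,\Sigma(u).\tag{1.2}$$

**Assumption 1.3 (Food chain).** The map $f:[0,\infty)^n\to\mathbb R^n$ is locally Lipschitz. With $E^0=0$ and $E^1=(1,0,\dots,0)$, it satisfies:

- (f1) for $i\ge2$, $f_i(u)<0$ whenever $u_{i-1}=0$;
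- (f2) $(1-s)f_1(s,0,\dots,0)>0$ for $0\le s\ne1$;
- (f3) for $2\le k\le n-1$, there is an entropy stable point $E^k\in\mathbb F_k$;
- (f4) the invasion rates $r_k:=f_k(E^{k-1})$ are positive for $1\le k\le n$.

**Remark 1.4.** Condition (f3) is empty when $n=2$. The kinetics may then have limit cycles, as in the Rosenzweig–MacArthur model.

For general $n$ the main example is the Lotka–Volterra chain

$$f_i(u)=g_i+a_i^-u_{i-1}-a_i^0u_i-a_i^+u_{i+1},\qquad u_0=u_{n+1}=0,$$

with $g_1>0>g_i$ for $i\ge2$, $a_i^\pm>0$, $a_1^0>0$ and $a_i^0\ge0$. Here every equilibrium $E\in\mathbb F_k$ is entropy stable. To see this, put $z=u-E$ and choose $p_ia_i^+=p_{i+1}a_{i+1}^-$, so that $\Sigma=\sum p_ia_i^0z_i^2$. On a compact subset of $\mathbb F_k$, the derivative of $z_iz_{i+1}$ along the kinetics is at most

$$-\nu z_{i+1}^2+C\big(z_{i-1}^2+z_i^2+|z_iz_{i+2}|\big)$$

for some $\nu>0$. The square root is increasing and strictly concave. Hence, for small $\varepsilon$, the derivative of $\sum_{i<k}\varepsilon^{\sqrt i}z_iz_{i+1}$ is at most $\nu z_1^2-\frac\nu2\sum_{i\le k}\varepsilon^{\sqrt{i-1}}z_i^2$. A multiple of this form satisfies (1.2).

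By a *solution* we mean a bounded function $u\in C^1([0,\infty);C_b(\mathbb R^N)^n)$ solving (1.1), such that each $u_i(0,\cdot)$ is nonnegative, compactly supported and not identically zero.

**Remark 1.5.** Boundedness is automatic in the two models of Remark 1.4. More generally, suppose that $\sum_{i\le k}p_iu_if_i(u)\le C-\nu u_k$ for each $k$, with positive constants. If $u_1,\dots,u_{k-1}$ are bounded, then $S=\sum_{i\le k}p_iu_i$ satisfies $\partial_tS\le\mathcal D_kS+C'-\nu'S$, because the $\mathcal D_i$ are bounded operators. Thus $u_k$ is bounded, and one concludes by induction.

To describe the spreading sets, we define

$$H_i(\xi)=\int J_i(y)(e^{\xi\cdot y}-1)\,dy\in(-\infty,\infty],\qquad I_i(c)=\sup_{\xi\in\mathbb R^N}\{c\cdot\xi-H_i(\xi)\},$$

$$W_i=\{c\in\mathbb R^N:\ I_i(c)<r_i\}.$$

The function $H_i$ is convex, lower semicontinuous and superlinear. So $I_i$ is finite, convex and continuous, and its infimum is $0$. It follows that $W_i$ is open, convex and nonempty, with closure $\{I_i\le r_i\}$. For a radial kernel with an exponential moment, $W_i$ is the ball of radius $\inf_{s>0}(H_i(se)+r_i)/s$, where $|e|=1$. For a kernel with no exponential moment in any direction, $I_i\equiv0$ and $W_i=\mathbb R^N$.

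Assumptions 1.1 and 1.3 are in force in the three theorems below, and $u$ is any solution.

**Theorem 1.6 (Inner propagation).** *For $1\le k\le n$ and every compact set $K\subset W_1\cap\dots\cap W_k$,*

$$\liminf_{t\to\infty}\ \inf_{x\in tK}u_k(t,x)>0 .$$

*If $k=n$ and $\mathbb F_n$ contains an entropy stable point $E^n$, then $\sup_{x\in tK}|u(t,x)-E^n|\to0$.*

For two species of KPP type, this estimate is sharp.

**Theorem 1.7 (Prey–predator systems).** *Let $n=2$, and assume that $f_i(u(t,x))\le r_i$ for all $(t,x)$ and $i=1,2$. Let $K\subset\mathbb R^N$ be compact. As $t\to\infty$:*

*(i) if $K\cap\overline{W_1}=\emptyset$, then $u\to(0,0)$ uniformly on $tK$;*

*(ii) if $K\subset W_1\setminus\overline{W_2}$, then $u\to(1,0)$ uniformly on $tK$;*

*(iii) if $K\subset W_1\cap W_2$, then $u_1$ and $u_2$ stay above a positive constant on $tK$.*

*If $H_1$ is finite near the origin, then (i) holds for every closed set $K$ disjoint from $\overline{W_1}$.*

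The condition $f_i(u)\le r_i$ follows from the usual structure of prey–predator models. It suffices that $u_1(0,\cdot)\le1$, that $f_1(s,0)\le f_1(0,0)$, that $f_1$ and $f_2$ be nonincreasing in $u_2$, and that $f_2$ be nondecreasing in $u_1$. Thus the minimum rule of [6] holds for all dispersal rates, in the form $W_1\cap W_2$. For $n\ge3$ and thin tails we do not claim that Theorem 1.6 is sharp.

We next look at accelerating invasions.

**Assumption 1.8 (Fat tails).** One has $-\log J_i(x)/h(|x|)\to b_i\in(0,\infty)$ as $|x|\to\infty$, for every $i$, in one of the following two cases:

- (S) $h(s)=s^\beta$ with $0<\beta<1$;
- (A) $h(s)=\max\{\log s,0\}$, and $b_i>N$ for every $i$.

For $\theta\in[0,1)$, set

$$\Theta_i(\theta)=\frac{(1-\theta^{1/\beta})^\beta}{1-\theta}\ \text{ in case (S)},\qquad \Theta_i(\theta)=\frac{1-N\theta/b_i}{1-\theta}\ \text{ in case (A)}.$$

This function increases from $1$ to $\infty$. In case (S), its logarithmic derivative is $\frac1{1-\theta}-\frac{\theta^{1/\beta-1}}{1-\theta^{1/\beta}}>0$. Starting from $\lambda_0=\infty$, we can therefore define $\lambda_k$ as the unique root in $(0,\lambda_{k-1})$ of

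$$\lambda_k\,\Theta_k(\lambda_k/\lambda_{k-1})=r_k/b_k .\tag{1.3}$$

In particular, $\lambda_1=r_1/b_1$.

**Theorem 1.9 (Accelerating terrace).** *Let Assumption 1.8 hold, and let $1\le k\le n$.*

*(i) If $0\le\lambda<\lambda_k$, then $\displaystyle\liminf_{t\to\infty}\inf_{h(|x|)\le\lambda t}u_k(t,x)>0$.*

*(ii) If $\lambda>\lambda_k$, then $\displaystyle\lim_{t\to\infty}\sup_{h(|x|)\ge\lambda t}u_k(t,x)=0$.*

*(iii) If $\lambda_k<\lambda<\lambda'<\lambda_{k-1}$, then $u\to E^{k-1}$ uniformly on $\{\lambda t\le h(|x|)\le\lambda't\}$.*

*If $\mathbb F_n$ contains an entropy stable point $E^n$, then $u\to E^n$ uniformly on $\{h(|x|)\le\lambda t\}$ for every $\lambda<\lambda_n$.*

**Remark 1.10.** For $k\ge2$, equation (1.3) gives

$$\lambda_k<\min\{\lambda_{k-1},\,r_k/b_k\}.$$

So the minimum rule always fails under Assumption 1.8. A predator that jumps ahead of its prey starves, and it can start to grow at a given place only after the prey has arrived.

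In case (A), the $k$-th front lies at $|x|=e^{(\lambda_k+o(1))t}$, and for $k\ge2$ the rate $\lambda_k$ is the smaller root of

$$N\lambda^2-(b_k\lambda_{k-1}+r_k)\lambda+r_k\lambda_{k-1}=0 .$$

For Cauchy kernels on the line and $r_1=r_2=1$, this gives $\lambda_1=1/2$ and $\lambda_2=1-1/\sqrt2$.

The method also applies to the doubly nonlocal Fisher–KPP equation

$$\partial_tw=\mathcal D_1w+w\,(r_1-\phi*w),\qquad r_1>0,\quad 0\le\phi\in L^1(\mathbb R^N).\tag{1.4}$$

Its spreading set was found in [10] under the condition $J_1\ge r_1\phi/\|\phi\|_{L^1}$, which makes the equation monotone. That condition can be dropped, as is known for local diffusion [14].

**Corollary 1.11.** *Let $J_1$ satisfy Assumption 1.1. Let $w$ be a bounded solution of (1.4) with continuous, compactly supported initial datum $w(0,\cdot)\ge0$, $w(0,\cdot)\not\equiv0$. For compact $K$, one has $\liminf_{t\to\infty}\inf_{tK}w>0$ if $K\subset W_1$, and $\sup_{tK}w\to0$ if $K\cap\overline{W_1}=\emptyset$. Under Assumption 1.8, parts (i) and (ii) of Theorem 1.9 hold for $w$, with $k=1$.*

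Boundedness holds, for instance, if $r_1<d_1$, $J_1(x)\le C(1+|x|)^{-N-\varepsilon}$, and $\phi$ is bounded below by a positive constant near $0$. Indeed, for a small ball $B$, the local mass $q=\mathbf 1_B*w$ satisfies $\partial_tq\le\mathcal D_1q+r_1q-\nu q^2$. So $q$ and $J_1*w$ are bounded, and $\partial_tw\le C-(d_1-r_1)w$.

Section 2 contains the linear estimates and the key lemma. In Section 3 we identify the state of the system where one species is rare, and then prove the theorems and the corollary.

## 2. Preliminaries and key lemma

In this section $J$ is one kernel satisfying Assumption 1.1, and we drop the index from $\mathcal D$, $d$, $H$ and $I$. We consider nonnegative solutions of

$$\partial_tw=\mathcal Dw+a(t,x)\,w,\qquad |a|\le A .\tag{2.1}$$

Every component of a solution of (1.1) solves such an equation.

### 2.1 Comparison and positivity

**Proposition 2.1.** *Let $w$ be bounded and Borel on $[t_0,t_1]\times\mathbb R^N$, Lipschitz in $t$ for each $x$, with $w(t_0,\cdot)\le0$. Suppose that, for each $x$, the inequality $\partial_tw\le\mathcal Dw+Cw$ holds at almost every time at which $w(t,x)>0$. Then $w\le0$.*

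*Proof.* The function $y(t)=\sup_{[t_0,t]\times\mathbb R^N}w_+$ satisfies $y(t)\le(d+|C|)\int_{t_0}^ty$. Gronwall's lemma gives $y=0$. ∎

Consequently, if $a_-\le a\le a_+$ for two constants $a_\pm$, then

$$e^{a_-\tau}e^{\tau\mathcal D}w(t)\le w(t+\tau)\le e^{a_+\tau}e^{\tau\mathcal D}w(t),\qquad e^{\tau\mathcal D}=e^{-d\tau}\sum_{l\ge0}\frac{\tau^l}{l!}J^{*l}* .\tag{2.2}$$

On any given ball, some power $J^{*l}$ is bounded below by a positive constant. So for each $R\ge1$ there is $\kappa_R>0$, depending only on $J$, $A$ and $R$, such that

$$\inf_{B_R(x)}w(t+\tau,\cdot)\ge\kappa_R\int_{B_R(x)}w(t,y)\,dy,\qquad 1\le\tau\le R .\tag{2.3}$$

We write

$$m_w(t,x)=\inf_{B_1(x)}w(t,\cdot).$$

If $w(0,\cdot)$ is continuous and not identically zero, (2.3) shows that $m_w(t,\cdot)$ has a positive infimum on bounded sets, for each $t\ge1$.

### 2.2 Key lemma

**Definition 2.2.** Let $(t_j,x_j)$ be a sequence with $t_j\to\infty$. For a bounded function $g$ on $[0,\infty)\times\mathbb R^N$, extended by zero to negative times, put $g^j(t,x)=g(t+t_j,x+x_j)$. We say that $g$ *vanishes* along the sequence if $g^j\to0$ in $L^1_{\rm loc}(\mathbb R^{1+N})$. It *vanishes strongly* if, in addition, $g^j(t,0)\to0$ for every $t\le0$.

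For $g\ge0$, vanishing is equivalent to weak-star convergence of $g^j$ to zero in $L^\infty$. The next statement replaces the dichotomy for limit orbits in [8].

**Claim 2.3.** *Let $w\ge0$ be a bounded solution of (2.1), and let $t_j\to\infty$. If $m_w(t_j,x_j)\to0$, then $w$ vanishes along $(t_j,x_j)$. If $w(t_j,x_j)\to0$, then it vanishes strongly.*

*Proof.* Fix $S\ge1$. For $R\ge S$, (2.3) gives $\int_{B_R}w^j(-S,\cdot)\le m_w(t_j,x_j)/\kappa_R\to0$. Thus $w^j(-S,\cdot)\to0$ weak-star. Let $\mathcal D^*$ be the operator with kernel $\check J(y)=J(-y)$. For $t\ge-S$, (2.2) gives

$$\int_{B_R}w^j(t,\cdot)\le e^{A(t+S)}\int w^j(-S,\cdot)\;e^{(t+S)\mathcal D^*}\mathbf 1_{B_R}\longrightarrow0,$$

because the last factor is integrable. Dominated convergence in $t$ proves the first assertion.

For the second, use $m_w\le w$ and $\partial_tw\ge-(A+d)w$. The latter gives $w^j(t,0)\le e^{(A+d)|t|}w^j(0,0)$ for $t\le0$. ∎

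**Lemma 2.4 (Persistence lemma).** *Let $w\ge0$ be a bounded solution of (2.1). Let $\Omega\subset[0,\infty)\times\mathbb R^N$ and $r>0$ satisfy:*

*(H) whenever $w$ vanishes along a sequence in $\Omega$, so does $(r-a)_+$.*

*Let $K\subset\mathbb R^N$ be compact, and let $0<\gamma<r-\max_KI$. Then there are $t_*\ge1$ and $\delta>0$ with the following property. If $c\in K$, $t_0\ge t_*$, and the half-line $\{(t_0+s,x_0+cs):s\ge0\}$ lies in $\Omega$, then*

$$m_w(t_0+s,x_0+cs)\ge\delta\min\{1,\ e^{\gamma s}m_w(t_0,x_0)\}\qquad\text{for all }s\ge1 .\tag{2.4}$$

*Proof.* We may assume $A\ge r$. Write $m=m_w$.

*Step 1: growth for the linearized equation.* Let $z(t)=e^{rt}e^{t\mathcal D}\mathbf 1_{B_1}$. We show that there is $T\ge2$ such that

$$\kappa_1\int_{B_1(cT)}z(T-1,\cdot)\ge2e^{\gamma T}\qquad\text{for all }c\in K .\tag{2.5}$$

The operator $e^{t\mathcal D}$ is convolution with the law of a compound Poisson process $X_t$, and $\log\mathbb Ee^{\xi\cdot X_1}=H(\xi)$. We use the lower bound in Cramér's theorem, which needs no moment assumption [4, Corollary 6.1.6]. It states that, for every open set $O$,

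$$\liminf_{\ell\to\infty}\ell^{-1}\log\mathbb P(X_\ell/\ell\in O)\ge-\inf_OI .$$

Fix $\varepsilon>0$ and cover $K$ by finitely many balls of radius $\varepsilon$ centred in $K$. For all large integers $\ell$ and all $c\in K$, the mass of $z(\ell)$ in $B_{3\varepsilon\ell}(c\ell)$ is then at least $e^{(r-\max_KI-\varepsilon)\ell}$. This ball is covered by $O(\ell^N)$ unit balls. So it contains a point $y$ with

$$\int_{B_1(y)}z(\ell,\cdot)\ge e^{(r-\max_KI-2\varepsilon)\ell}.$$

Put $T=\ell+\lceil\varepsilon\ell\rceil+1$. The segment from $y$ to $cT$ can be divided into $\lceil\varepsilon\ell\rceil$ steps whose length is bounded in terms of $K$ only. Applying (2.3) with $\tau=1$ at each step gives

$$\int_{B_1(cT)}z(T-1,\cdot)\ge e^{(r-\max_KI-2\varepsilon)\ell-C\lceil\varepsilon\ell\rceil},$$

with $C$ independent of $\varepsilon$ and $\ell$. Taking $\varepsilon$ small and then $\ell$ large yields (2.5).

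*Step 2: small solutions grow.* We show that there are $t_*\ge1$ and $\delta_0>0$ such that

$$m(t+T,x+cT)\ge e^{\gamma T}m(t,x)\tag{2.6}$$

whenever $c\in K$, $(t,x)\in\Omega$, $t\ge t_*$ and $m(t,x)\le\delta_0$.

Otherwise (2.6) fails for some $c_j\in K$ and $(t_j,x_j)\in\Omega$, with $t_j\to\infty$ and $m_j:=m(t_j,x_j)\to0$. By Claim 2.3 and (H), $(r-a^j)_+\to0$ weak-star.

Let $z_j$ solve (2.1) with coefficient $a^j$ and initial datum $\mathbf 1_{B_1}$. Then $w^j\ge m_jz_j$ for $t\ge0$. Duhamel's formula reads

$$(z-z_j)(t)=\int_0^te^{r(t-s)}e^{(t-s)\mathcal D}\big[(r-a^j)z_j\big](s)\,ds .$$

The operators $e^{t\mathcal D}$ preserve positivity and integrals. With (2.2), this gives

$$\int(z-z_j)_+(T-1,\cdot)\le e^{2AT}\int_0^T\!\!\int(r-a^j)_+\;e^{s\mathcal D}\mathbf 1_{B_1}\,dx\,ds\longrightarrow0 .$$

By (2.5), $\kappa_1\int_{B_1(c_jT)}z_j(T-1,\cdot)\ge e^{\gamma T}$ for large $j$. By (2.3), $z_j(T,\cdot)\ge e^{\gamma T}$ on $B_1(c_jT)$. So (2.6) holds for these $j$, a contradiction.

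*Step 3: iteration.* By (2.3), there is $\kappa\in(0,1)$ such that $m(t+\tau,x+c\tau)\ge\kappa\,m(t,x)$ for all $(t,x)$, all $c\in K$ and all $\tau\in[1,T+1]$. Put $y_l=m(t_0+lT,x_0+clT)$. Use (2.6) when $y_l\le\delta_0$, and the last inequality otherwise. This gives $y_{l+1}\ge\min\{\kappa\delta_0,e^{\gamma T}y_l\}$, and therefore

$$y_l\ge\min\{\kappa\delta_0,\ e^{\gamma lT}y_0\}.$$

Writing $s=lT+\tau$ with $\tau\in[1,T+1)$ proves (2.4). ∎

## 3. Proof of the spreading properties

Fix a solution $u$ of (1.1). Choose $M$ with $0\le u_i\le M$, and $A\ge\max_ir_i$ with $|f_i(u)|\le A$. By (f1), there are $\mu,C>0$ such that

$$f_i(u)\le-\mu+Cu_{i-1}\qquad\text{on }[0,M]^n,\quad i\ge2 .\tag{3.1}$$

If $n=1$, we set $\mu=1$.

### 3.1 The state of the system where one species is rare

We begin with a Liouville property for weak limits.

**Lemma 3.1.** *Let $\mathcal V,V_1,\dots,V_n,\zeta$ be bounded, continuous and nonnegative, with $\mathcal V$ of class $C^1$ in time. Let $t_j\to\infty$ and $\nu,C>0$. Suppose that on each compact subset of $\mathbb R^{1+N}$, for all large $j$,*

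$$\partial_t\mathcal V^j\le\sum_i\mathcal D_iV_i^j-\nu\mathcal V^j+C\zeta^j,\qquad\sum_iV_i^j\le C\mathcal V^j .\tag{3.2}$$

*If $\zeta$ vanishes along $(t_j,x_j)$, then so does $\mathcal V$. If $\zeta$ vanishes strongly, then so does $\mathcal V$.*

*Proof.* Let $(\tilde{\mathcal V},\tilde V_i)$ be a weak-star limit point of $(\mathcal V^j,V_i^j)$. Convolution with $J_i$ is weak-star continuous. Hence, in the sense of distributions on $\mathbb R^{1+N}$,

$$\partial_t\tilde{\mathcal V}\le\sum_i\mathcal D_i\tilde V_i-\nu\tilde{\mathcal V},\qquad \tilde V_i\ge0,\qquad\sum_i\tilde V_i\le C\tilde{\mathcal V}.$$

Take $\varepsilon=\nu/(2C)$, and define

$$\mathcal R_i=\sum_{l\ge0}(d_i+\varepsilon)^{-l}\,\check J_i^{*l}*\,,\qquad\chi=\mathcal R_1\cdots\mathcal R_n\,e^{-|\cdot|}.$$

The function $\chi$ is positive and integrable. The operators $\mathcal R_i$ commute, so $\check J_i*\chi\le(d_i+\varepsilon)\chi$ for every $i$. By density, $\chi$ may be used as a test function in $x$. Then $y(t)=\int\chi\,\tilde{\mathcal V}(t,\cdot)$ is bounded and nonnegative, and satisfies $y'\le-\frac\nu2y$ on all of $\mathbb R$. This forces $y=0$. So $\mathcal V$ and all the $V_i$ vanish.

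Finally, for $t\le0$, $S>0$ and large $j$, (3.2) gives

$$\mathcal V^j(t,0)\le e^{-\nu S}\|\mathcal V\|_\infty+\int_{t-S}^t\Big(\sum_iJ_i*V_i^j+C\zeta^j\Big)(s,0)\,ds .$$

If $\zeta$ vanishes strongly, the integral tends to zero. Letting $S\to\infty$ concludes the proof. ∎

We say that $\Omega\subset[0,\infty)\times\mathbb R^N$ is *occupied* by species $i$ if there is $\delta>0$ with the following property. For each $R>0$ there is $t_R$ such that $u_i\ge\delta$ at all points within distance $R$ of $\Omega\cap\{t\ge t_R\}$.

**Lemma 3.2.** *Let $1\le k\le n$, and let $\Omega$ be occupied by species $1,\dots,k-1$. Let $(t_j,x_j)\in\Omega$ with $t_j\to\infty$.*

*(i) If $u_k$ vanishes along this sequence, then so does $|u-E^{k-1}|$. In particular, (H) holds on $\Omega$ for $w=u_k$, $a=f_k(u)$ and $r=r_k$.*

*(ii) If $u_k(t_j,x_j)\to0$, then $u(t_j,x_j)\to E^{k-1}$.*

*If $\Omega$ is occupied by all $n$ species and $E^n\in\mathbb F_n$ is entropy stable, then $u(t_j,x_j)\to E^n$.*

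*Proof.* We treat (i) and (ii) together. In case (ii), $u_k$ vanishes strongly by Claim 2.3, and each use of "vanishes" below is to be read in the strong sense.

For $i>k$, (3.1) gives $\partial_tu_i\le\mathcal D_iu_i-\mu u_i+CMu_{i-1}$. By Lemma 3.1 and induction on $i$, the function $\zeta=\sum_{i\ge k}u_i$ vanishes. This finishes the proof if $k=1$.

For $k\ge2$, set $l=k-1$ and $\hat u=(u_1,\dots,u_l,0,\dots,0)$. Then $|f(u)-f(\hat u)|\le C\zeta$. On each compact set and for large $j$, we have $\delta\le u_i^j\le M$ for $i\le l$. The differential inequalities below are asserted at points where these bounds hold.

Suppose first that $l=1$. For $\eta>0$, the function $V(s)=(|s-1|-\eta)_+^2$ is convex. By (f2), $V'(s)\,sf_1(s,0,\dots,0)\le-\nu V(s)$ on $[\delta,M]$ for some $\nu>0$. Therefore

$$\partial_tV(u_1)\le\mathcal D_1V(u_1)-\nu V(u_1)+C\zeta .$$

By Lemma 3.1, $V(u_1)$ vanishes. Since $\eta$ is arbitrary, $|u_1-1|$ vanishes.

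Suppose now that $l\ge2$, and put $E=E^l$ and $z=\hat u-E$. We may assume $\delta<E_i<M$ for $i\le l$. Define

$$V_i(s)=p_i\big(s-E_i-E_i\log(s/E_i)\big)\qquad\text{for }s\in[\delta,M],$$

and extend $V_i$ to $[0,\delta]$ by its second order Taylor polynomial at $\delta$. Then $V_i$ is uniformly convex and comparable to $(s-E_i)^2$ on $[0,M]$. Uniform convexity and the Cauchy–Schwarz inequality give

$$V_i'(u_i)\,\mathcal D_iu_i\le\mathcal D_iV_i(u_i)-\nu_0|\mathcal D_iu_i|^2$$

for some $\nu_0>0$. With all sums taken over $i\le l$, it follows that

$$\partial_t\sum V_i(u_i)\le\sum\mathcal D_iV_i(u_i)-\nu_0\sum|\mathcal D_iu_i|^2-\Sigma(\hat u)+C\zeta .$$

Let $Q$ be given by Definition 1.2 for the compact set $[\delta,M]^l\times\{0\}^{n-l}$. By (1.2) and Young's inequality,

$$\partial_tQ(z)\le-\tfrac12|z|^2+C\sum|\mathcal D_iu_i|^2+C\Sigma(\hat u)+C\zeta .$$

For small $\varepsilon>0$, the function $\mathcal V=\sum V_i(u_i)+\varepsilon Q(z)$ is thus comparable to $|z|^2$ and satisfies (3.2). By Lemma 3.1, $|z|$ vanishes.

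The last assertion follows from the same computation with $l=n$ and $\zeta=0$. ∎

### 3.2 Proof of Theorems 1.6 and 1.7

*Proof of Theorem 1.6.* We use induction on $k$. Let $K\subset W_1\cap\dots\cap W_k$ be compact, and set $\Omega=\{(t,tc):t\ge0,\ c\in K\}$. The induction hypothesis, applied to a compact neighbourhood of $K$, shows that $\Omega$ is occupied by species $1,\dots,k-1$. For $k=1$ there is nothing to check.

By Lemma 3.2(i), hypothesis (H) holds for $u_k$ with $r=r_k$. Also $\max_KI_k<r_k$. We apply Lemma 2.4 to the half-lines issued from $(t_*,t_*c)$ with velocity $c\in K$. Since $\inf_{c\in K}m_{u_k}(t_*,t_*c)>0$, estimate (2.4) gives the lower bound.

When $k=n$, the same bound on a neighbourhood of $K$ shows that $\Omega$ is occupied by all species. The convergence to $E^n$ then follows from Lemma 3.2. ∎

*Proof of Theorem 1.7.* Part (iii) is contained in Theorem 1.6.

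Let $\xi$ satisfy $H_i(\xi)<\infty$. The initial datum has compact support, so $u_i(0,x)\le C_\xi e^{-\xi\cdot x}$. By (2.2),

$$u_i(t,x)\le C_\xi\,e^{-\xi\cdot x+(H_i(\xi)+r_i)t}.\tag{3.3}$$

If $c\notin\overline{W_i}$, then $\xi\cdot c>H_i(\xi)+r_i$ for some $\xi$, and this inequality persists near $c$. Hence $u_i\to0$ uniformly on $tK$ for every compact $K$ disjoint from $\overline{W_i}$. Lemma 3.2(ii) now gives (i) with $k=1$. It gives (ii) with $k=2$, since the cone over $K$ is then occupied by the prey.

If $H_1$ is finite near $0$, take for $\xi$ small positive and negative multiples of the coordinate vectors. Then (3.3) shows that $u_1\to0$ uniformly on $\{|x|\ge Ct\}$ for some $C$. This extends (i) to closed sets. ∎

### 3.3 Proof of Theorem 1.9

Under Assumption 1.8 we have $I_k\equiv0$. We fix $k$, and write $w,J,\mathcal D,r,b,\Theta$ for $u_k,J_k,\mathcal D_k,r_k,b_k,\Theta_k$. For $0\le\rho'\le\rho$, define

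$$\Gamma(\rho,\rho')=b\,(\rho^{1/\beta}-\rho'^{\,1/\beta})^\beta\ \text{ in case (S)},\qquad\Gamma(\rho,\rho')=b\rho-N\rho'\ \text{ in case (A)}.$$

The function $\Gamma$ is continuous, homogeneous of degree one, and decreasing in $\rho'$. Moreover,

$$\Gamma(\rho,\rho')=b\,(\rho-\rho')\,\Theta(\rho'/\rho)\qquad\text{for }\rho'<\rho .\tag{3.4}$$

Set $\Omega_\lambda=\{(t,x):h(|x|)\le\lambda t\}$.

*Proof of Theorem 1.9(i).* Assume the result for species $1,\dots,k-1$. Since $h$ is uniformly continuous, $\Omega_{\lambda'}$ is occupied by these species whenever $0<\lambda'<\lambda_{k-1}$. This set contains the vertical half-line issued from each of its points. By Lemmas 3.2 and 2.4 with $K=\{0\}$, for each $\gamma\in(0,r)$ there are $t_*,\delta$ such that

$$m_w(t,x)\ge\delta\min\{1,\ e^{\gamma(t-t_0)}m_w(t_0,x)\}\tag{3.5}$$

whenever $(t_0,x)\in\Omega_{\lambda'}$, $t_0\ge t_*$ and $t\ge t_0+1$. In particular, on any bounded set of points $x$, we have $m_w(t,x)\ge\delta$ for large $t$.

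Let $\Lambda$ be the set of $\lambda\ge0$ such that $\liminf_{t\to\infty}\inf_{h(|x|)\le\lambda t}m_w(t,x)>0$. It is an interval containing $0$. We claim that

$$\lambda\in\Lambda,\quad\lambda<\lambda'<\lambda_{k-1}\quad\Longrightarrow\quad\sup\Lambda\ge\frac{\lambda'}{1+\Gamma(\lambda',\lambda)/r}.\tag{3.6}$$

Let $|x|$ be large and put $s=h(|x|)/\lambda'$. Since $\lambda\in\Lambda$, the function $w(s,\cdot)$ is bounded below by a fixed positive constant on $B_{R+1}$. Here $R=(\lambda/\lambda')^{1/\beta}|x|$ in case (S), and $R=|x|^{\lambda/\lambda'}$ in case (A).

By (2.2), $w(s+1)\ge e^{-A-d_k}J*w(s)$. In case (S), we restrict this convolution to the unit ball centred at $Rx/|x|$. In case (A), we restrict it to $B_R$. In both cases, Assumption 1.8 gives

$$m_w(s+1,x)\ge e^{-(\Gamma(\lambda',\lambda)+o(1))s}\qquad\text{as }|x|\to\infty .$$

By (3.5) with $t_0=s+1$, we get $m_w(t,x)\ge\delta$ as soon as

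$$t\ge\frac{h(|x|)}{\lambda'}\Big(1+\frac{\Gamma(\lambda',\lambda)}\gamma+o(1)\Big).$$

Bounded $x$ have already been treated, and $\gamma<r$ is arbitrary. This proves (3.6).

Suppose now that $\bar\lambda:=\sup\Lambda<\lambda_k$. By (1.3), there is $\lambda'\in(\bar\lambda,\lambda_{k-1})$ with $\bar\lambda\,b\,\Theta(\bar\lambda/\lambda')<r$. By (3.4), this inequality is equivalent to

$$\bar\lambda<\frac{\lambda'}{1+\Gamma(\lambda',\bar\lambda)/r}.$$

Letting $\lambda\in\Lambda$ tend to $\bar\lambda$ in (3.6) gives a contradiction. ∎

For the upper bound we need profiles on which dispersal has a negligible effect.

**Lemma 3.3.** *Let $P:[0,\infty)\to[0,\infty)$ be Lipschitz, nondecreasing, and zero on $[0,\lambda]$ for some $\lambda>0$. Assume that, for some $\sigma\in(0,1)$,*

$$P(\rho)-P(\rho')\le\sigma\,\Gamma(\rho,\rho')\qquad\text{for all }0\le\rho'\le\rho .\tag{3.7}$$

*Then $\omega(t,x)=\exp\big(-tP(h(|x|)/t)\big)$ satisfies*

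$$\lim_{t\to\infty}\ \sup_x\int J(y)\Big(\frac{\omega(t,x-y)}{\omega(t,x)}-1\Big)_+dy=0 .$$

*Proof.* Let $L$ be the Lipschitz constant of $P$. Define $R$ by $h(R)=\lambda t$, so that $R\to\infty$ as $t\to\infty$. The integrand is zero unless $|x|>R$ and $|x-y|<|x|$, and we consider only such $x$ and $y$.

In case (S), (3.7) and the Lipschitz bound give

$$\log\frac{\omega(t,x-y)}{\omega(t,x)}\le\min\{\sigma b|y|^\beta,\ LR^{\beta-1}|y|\}.$$

The function $J(y)e^{\sigma b|y|^\beta}$ is integrable, so dominated convergence applies.

In case (A), for $|y|\le|x|/2$ the ratio is at most $(1-\min\{1/2,|y|/R\})^{-L}$. Dominated convergence applies again to this part. For $|y|>|x|/2$, we have $J(y)\le|x|^{-b+o(1)}$, and (3.7) bounds the ratio by $|x|^{\sigma b}|x-y|^{-\sigma N}$. This part of the integral is therefore at most

$$|x|^{-(1-\sigma)b+o(1)}\int_{|z|<|x|}|z|^{-\sigma N}dz=|x|^{-(1-\sigma)(b-N)+o(1)}.$$

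It tends to zero uniformly for $|x|>R$. ∎

Fix $\sigma\in(0,1)$. The function $P(\rho)=\sigma b(\rho-1)_+$ satisfies (3.7), because $\Theta\ge1$. So the corresponding $\psi=\omega(t_1,\cdot)$ satisfies $\mathcal D\psi\le\psi$ for large $t_1$. Since $w(0,\cdot)$ has compact support, Proposition 2.1 gives $w\le Ce^{(A+1)t}\psi$. In particular,

$$\sup_x\ e^{\sigma b\,h(|x|)}w(t,x)<\infty\qquad\text{for all }t\ge0,\ \sigma\in(0,1).\tag{3.8}$$

*Proof of Theorem 1.9(ii).* We again use induction on $k$. Fix $\lambda\in(\lambda_k,\lambda_{k-1})$. It suffices to show that $w\to0$ uniformly on $\{h(|x|)\ge\lambda't\}$ for each $\lambda'>\lambda$.

*Step 1: the profile.* By (1.3), $\lambda b\,\Theta(\lambda/\lambda_{k-1})>r$. We can therefore choose $\sigma_0\in(0,1)$, $\varepsilon\in(0,\mu/4)$ and $\hat\lambda>\lambda_{k-1}$ such that

$$\hat r:=r+3\varepsilon\le\sigma_0\,\lambda b\,\Theta(\lambda/\hat\lambda).$$

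When $k=1$, we take $\hat\lambda=\infty$. Let $P_0=0$ on $[0,\lambda]$, and

$$P_0(\rho)=\min\{\hat r(\rho/\lambda-1),\ \sigma_0\Gamma(\rho,\lambda)\}\qquad\text{for }\rho\ge\lambda .$$

By (3.4) and the monotonicity of $\Theta$, the first term is the minimum for $\lambda\le\rho<\hat\lambda$. The function $P_0$ is Lipschitz, and both $P_0$ and $P_0(\rho)/\rho$ are nondecreasing.

We check that $P_0$ satisfies (3.7) with $\sigma=\sigma_0$. For $\rho'\le\lambda$, this follows from the monotonicity of $\Gamma$ in its second variable. For $\rho'\ge\lambda$, use the variable $s=\rho^{1/\beta}-\lambda^{1/\beta}$ in case (S), and $s=\rho-\lambda$ in case (A). As a function of $s\ge0$, $P_0$ is concave and vanishes at $0$, hence is subadditive. In case (S), this gives

$$P_0(\rho)-P_0(\rho')\le\sigma_0b(s-s')^\beta=\sigma_0\Gamma(\rho,\rho').$$

In case (A), it gives

$$P_0(\rho)-P_0(\rho')\le\sigma_0\big(b(\rho-\rho')+(b-N)\lambda\big)\le\sigma_0\Gamma(\rho,\rho').$$

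Set $q=(A+\varepsilon)/r>1$ and $\sigma=(1+\sigma_0)/2$. If $k=1$, let $P=P_0$ and $\lambda^-=\lambda^+=\infty$.

If $k\ge2$, the growth rate of $w$ may exceed $r$ near the front of species $k-1$, so we steepen the profile there. Take $\lambda<\lambda^-<\lambda_{k-1}<\lambda^+<\hat\lambda$, and define

$$P=P_0+P_1,\qquad P_1(\rho)=\frac A\lambda\,\big|[0,\rho]\cap[\lambda^-,\lambda^+]\big|,\qquad\eta=\sup P_1 .$$

Choose $\theta_0<1$ with $(\sigma-\sigma_0)b\,\Theta(\theta_0)\ge A/\lambda$. Then take $\lambda^\pm$ so close to $\lambda_{k-1}$ that

$$\eta\le\min\Big\{r,\ \frac\mu{4q},\ (\sigma-\sigma_0)\,b\,(1-\theta_0)\lambda\Big\}.$$

We have $P_1(\rho)-P_1(\rho')\le(\sigma-\sigma_0)\Gamma(\rho,\rho')$. This is trivial for $\rho\le\lambda$. For $\rho>\lambda$ it follows from (3.4), using the Lipschitz bound on $P_1$ if $\rho'\ge\theta_0\rho$, and the bound on $\eta$ otherwise. So $P$ satisfies (3.7).

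Let $\omega$ be associated with $P$ as in Lemma 3.3, and write $\rho=h(|x|)/t$. Then $\partial_t\log\omega=\pi(\rho)$, where $\pi(\rho)=\rho P'(\rho)-P(\rho)$. Almost everywhere,

$$\pi=\hat r\ \text{ on }(\lambda,\lambda^-),\qquad\pi\ge A+\varepsilon\ \text{ on }(\lambda^-,\lambda^+),\qquad\pi\ge-\frac{\mu}{4q}\ \text{ on }(\lambda^+,\infty).\tag{3.9}$$

*Step 2: the growth rate of $w$.* By part (i), $\Omega_{\lambda^-}$ is occupied by species $1,\dots,k-1$. For $k=1$ we read $\Omega_{\lambda^-}$ as $[0,\infty)\times\mathbb R^N$. By Lemma 3.2(ii), we have $f_k(u)\le r+\varepsilon$ at the points of $\Omega_{\lambda^-}$ where $t$ is large and $w$ is small. By (3.1) and the induction hypothesis, $f_k(u)\le-\mu/2$ where $t$ is large and $\rho\ge\lambda^+$.

Hence there is $\delta\in(0,M)$ such that $f_k(u)\le\bar a(t,x,w)$ for all large $t$, where

$$\bar a(t,x,s)=\begin{cases}\min\{A,\ r+\varepsilon+\varepsilon s/\delta\},&\rho\le\lambda^-,\\ A,&\lambda^-<\rho<\lambda^+,\\-\mu/2,&\rho\ge\lambda^+.\end{cases}$$

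The map $s\mapsto s\,\bar a(t,x,s)$ is Lipschitz on $[0,M]$, uniformly in $(t,x)$.

*Step 3: the supersolution.* For $M'\ge M$, define

$$G(s)=\min\big\{M,\ \max\{s,\ \delta(s/\delta)^q\}\big\},\qquad\bar w=G(M'\omega).$$

The function $G$ is Lipschitz and nondecreasing, and $G(s)\ge\min\{s,M\}$. At a point where $\bar w<M$, we have $\rho>\lambda$ and $M'\omega\le\bar w$. Therefore

$$\bar w(t,x-y)-\bar w(t,x)\le{\rm Lip}(G)\Big(\frac{\omega(t,x-y)}{\omega(t,x)}-1\Big)_+\bar w(t,x).$$

By Lemma 3.3, there is $t_0$, independent of $M'$, such that $\mathcal D\bar w\le\varepsilon\bar w$ at all such points with $t\ge t_0$. We enlarge $t_0$ so that Step 2 applies as well.

For each $x$ and almost every $t$, the derivative $\partial_t\log\bar w$ equals $\pi(\rho)$ where $\bar w\le\delta$, and $q\pi(\rho)$ where $\delta<\bar w<M$. By (3.9) and the choices of $\hat r$, $q$ and $\varepsilon$, it is at least $\bar a(t,x,\bar w)+\varepsilon$ in each of the three zones. Thus

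$$\partial_t\bar w\ge\mathcal D\bar w+\bar w\,\bar a(t,x,\bar w)\qquad\text{where }\bar w<M\text{ and }t\ge t_0 .$$

Taking $\rho'=0$ in (3.7) gives $\omega(t_0,x)\ge e^{-\sigma b\,h(|x|)}$. By (3.8), we can now choose $M'$ so that $w(t_0,\cdot)\le\bar w(t_0,\cdot)$. The inequality $w>\bar w$ can only occur where $\bar w<M$. So Proposition 2.1 applies to $w-\bar w$, and $w\le\bar w$ for $t\ge t_0$.

For $\lambda'>\lambda$ we have $P(\lambda')>0$, and consequently

$$\sup_{h(|x|)\ge\lambda't}w(t,x)\le G\big(M'e^{-tP(\lambda')}\big)\longrightarrow0 .$$

This proves (ii). ∎

*End of the proof of Theorem 1.9.* By (i), the region in (iii) is occupied by species $1,\dots,k-1$. By (ii), $u_k$ tends to zero uniformly there. Lemma 3.2(ii) gives (iii). For $\lambda<\lambda_n$, the set $\Omega_\lambda$ is occupied by all species, and the last assertion of Lemma 3.2 gives the convergence to $E^n$. ∎

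### 3.4 Proof of Corollary 1.11

Equation (1.4) has the form (2.1), with $a=r_1-\phi*w\le r_1$. If $w$ vanishes along a sequence, so does $\phi*w$, by weak-star continuity of convolution. Thus (H) holds on $[0,\infty)\times\mathbb R^N$ with $r=r_1$.

For $k=1$, the lower bounds of Sections 3.2 and 3.3 use only (2.1) and (H). For the upper bounds, the inequality $a\le r_1$ gives both (3.3) and the conclusion of Step 2 in the proof of Theorem 1.9(ii). The rest of those proofs applies to $w$ unchanged. ∎

## References

[1] E. Bouin, J. Garnier, C. Henderson, F. Patout. Thin front limit of an integro-differential Fisher-KPP equation with fat-tailed kernels. *SIAM J. Math. Anal.* 50, 2018.

[2] B.-S. Chen, C.-H. Wu. Harnack-type inequalities and traveling waves for non-cooperative nonlocal diffusion systems. arXiv:2608.11107, 2026.

[3] W. Choi, T. Giletti, J.-S. Guo. Persistence of species in a predator-prey system with climate change and either nonlocal or local dispersal. *J. Differential Equations* 302, 2021.

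[4] A. Dembo, O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd edition. Springer, 1998.

[5] A. Ducrot, T. Giletti, J.-S. Guo, M. Shimojo. Asymptotic spreading speeds for a predator–prey system with two predators and one prey. *Nonlinearity* 34, 2021.

[6] A. Ducrot, T. Giletti, H. Matano. Spreading speeds for multidimensional reaction–diffusion systems of the prey–predator type. *Calc. Var. Partial Differential Equations* 58, 2019.

[7] A. Ducrot, J.-S. Guo, G. Lin, S. Pan. The spreading speed and the minimal wave speed of a predator–prey system with nonlocal dispersal. *Z. Angew. Math. Phys.* 70, 2019.

[8] A. Ducrot, Z. Jin. Spreading properties for non-autonomous Fisher-KPP equations with nonlocal diffusion. arXiv preprint, 2022.

[9] A. Ducrot, Z. Jin. Spreading speeds for time heterogeneous prey-predator systems with nonlocal diffusion on a lattice. *J. Differential Equations*, 2024.

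[10] D. Finkelshtein, Y. Kondratiev, P. Tkachov. Doubly nonlocal Fisher–KPP equation: front propagation. *Appl. Anal.* 100, 2021.

[11] J. Garnier. Accelerating solutions in integro-differential equations. *SIAM J. Math. Anal.* 43, 2011.

[12] B. S. Goh. Global stability in many-species systems. *Amer. Nat.* 111, 1977.

[13] J. K. Hale, P. Waltman. Persistence in infinite-dimensional systems. *SIAM J. Math. Anal.* 20, 1989.

[14] F. Hamel, L. Ryzhik. On the nonlocal Fisher–KPP equation: steady states, spreading speed and global bounds. *Nonlinearity* 27, 2014.

[15] Z. Jin. Spreading speeds for prey-predator systems in a shifting environment: a short proof. arXiv:2606.14059, 2026.

[16] S. Méléard, S. Mirrahimi. Singular limits for reaction-diffusion equations with fractional Laplacian and local or nonlocal nonlinearity. *Comm. Partial Differential Equations* 40, 2015.

[17] W. Tao, W.-T. Li, S. Ruan, W.-B. Xu. Propagation dynamics for nonlocal dispersal predator-prey systems in shifting habitats: a Hamilton-Jacobi approach. arXiv:2604.14573, 2026.

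[18] C. Villani. Hypocoercivity. *Mem. Amer. Math. Soc.* 202, 2009.

[19] H. F. Weinberger. Long-time behavior of a class of biological models. *SIAM J. Math. Anal.* 13, 1982.

[20] W.-B. Xu, W.-T. Li, G. Lin. Nonlocal dispersal cooperative systems: acceleration propagation among species. *J. Differential Equations* 268, 2020.

[21] M. Zhao, R. Yuan, Z. Ma, X. Zhao. Spreading speeds for the predator-prey system with nonlocal dispersal. *J. Differential Equations* 316, 2022.
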